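\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Pt}{\mathscr{P}_2}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hn}{\dot H^{-(d+1)/2}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Comparison theorems for the sliced Wasserstein distance]{An elementary proof of the Sobolev comparison theorem for the sliced Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park and Slep\v{c}ev proved that, under density bounds, the sliced Wasserstein distance and its length metric are comparable to each other and to the norm of $\Hn(\R^d)$. Their proof goes through the dynamical theory of optimal transport. Here we derive the whole theorem, with the same or better explicit constants, from two inequalities for distribution functions on the line. One follows from the Cauchy--Schwarz inequality and the other from the trapezoid rule for convex functions. We also give a short proof of their comparison with the Wasserstein distance near discrete measures, with a constant that no longer depends on the dimension.
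\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item[] $\Pt(\R^d)$ -- Borel probability measures on $\R^d$ with finite second moment
\item[] $\hat\mu^\theta$, $A^\theta$ -- images of a measure $\mu$ and of a set $A$ under $x\mapsto x\cdot\theta$
\item[] $W$, $SW$, $\ell_{SW}$ -- quadratic Wasserstein distance, sliced distance, and its length metric
\item[] $\F_d$, $\Leb^d$ -- unitary Fourier transform and Lebesgue measure on $\R^d$
\item[] $\lambda_\Omega$ -- uniform probability measure on a bounded open set $\Omega$
\end{itemize}

\section{Introduction}

The sliced Wasserstein distance of Rabin, Peyr\'e, Delon, and Bernot~\cite{RPDB} is built from one-dimensional transport problems, one for each direction in $\R^d$. Its local geometry was described by Park and Slep\v{c}ev~\cite{PS}. Their main result~\cite[Theorem 5.2]{PS} states that, between measures with suitably bounded densities, the distance behaves like a negative Sobolev norm. Moreover it is comparable there to the length of the shortest connecting curve, although the space is not a length space.

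The purpose of this note is to prove that theorem directly from the quantile formula for the Wasserstein distance on the line.

\subsection{Setting}\label{ssec:setting}
Let $d\geq2$. For $\mu,\nu\in\Pt(\R^d)$, let $W^2(\mu,\nu)$ be the minimum of $\int|x-y|^2\,d\gamma$ over couplings $\gamma$ of $\mu$ and $\nu$, and let $W_\infty(\mu,\nu)$ be the minimum of the $\gamma$-essential supremum of $|x-y|$. Set
\[
SW^2(\mu,\nu)=\fint_{\Sd}W^2(\hat\mu^\theta,\hat\nu^\theta)\,d\theta .
\]
The length metric $\ell_{SW}(\mu,\nu)$ is the infimum of the lengths of absolutely continuous curves joining $\mu$ and $\nu$ in $(\Pt(\R^d),SW)$. In particular $SW\leq\ell_{SW}$. With the normalization of~\cite{PS},
\[
\|\sigma\|_{\Hn}^2=\int_{\R^d}\frac{|\F_d\sigma(\xi)|^2}{|\xi|^{d+1}}\,d\xi,
\qquad \F_d\sigma(\xi)=(2\pi)^{-d/2}\int_{\R^d}e^{-ix\cdot\xi}\,d\sigma(x).
\]

A probability measure $\lambda$ is log-concave if $\lambda((1-t)A+tB)\geq\lambda(A)^{1-t}\lambda(B)^t$ for all compact $A,B$ and $0<t<1$. To interpret this hypothesis we use the same classical facts as~\cite{PS}; see Borell~\cite{Bo74} and~\cite[Theorem 3.2]{Bo75}. Uniform measures on bounded open convex sets are log-concave. Linear images of log-concave measures are log-concave. A log-concave probability measure on $\R$ is either a Dirac mass or has a density which is positive and log-concave on an open interval and zero elsewhere.

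\subsection{Summary of results}
The argument compares three objects, $SW$, $\ell_{SW}$, and the Sobolev norm, with weighted $L^2$ distances between distribution functions.
\smallskip

\emph{Estimates on the line.}
Let $\mu,\nu\in\Pt(\R)$ have distribution functions $F,G$. In Section~\ref{sec:line} we show that
\begin{align*}
W^2(\mu,\nu)&\leq\int\frac{(F-G)^2}{\rho}\,dr &&\text{if }\mu,\nu\geq\rho\,\Leb^1,\\
W^2(\mu,\nu)&\geq\int\frac{(F-G)^2}{\rho}\,dr &&\text{if }\mu,\nu\leq\rho\,\Leb^1\text{ and $1/\rho$ is convex}.
\end{align*}
Each proof consists of one elementary inequality on an interval and Tonelli's theorem. Nothing is differentiated, so no regularization is needed.
\smallskip

\emph{Comparison with the negative Sobolev norm.}
In Section~\ref{sec:sobolev} we average these estimates over directions and obtain Theorem~\ref{thm:main}, which is~\cite[Theorem 5.2]{PS}. The original proof uses the Benamou--Brenier formula, duality for weighted Sobolev norms, and displacement interpolation. It also needs a density bound along that interpolation~\cite[Lemma 5.1]{PS}, which is derived from the Jacobian equation of the optimal map. None of these tools is needed here.
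\smallskip

\emph{Comparison with the Wasserstein distance.}
Section~\ref{sec:discrete} is independent of the rest. It treats the companion result near discrete measures~\cite[Theorem 5.5]{PS}, and shows that the dimensional constant there can be taken equal to $1$.

\subsection{Related works}
Comparisons of $W$ with $\dot H^{-1}$ norms were established by Loeper~\cite[Proposition 2.8]{Loe} and Peyre~\cite{Pey}; see also~\cite[Section 5.5.2]{San}. Park and Slep\v{c}ev adapt Peyre's dynamical argument to each projection. The two inequalities displayed above are implicit in these works, the second for constant or log-concave $\rho$, and our contribution is their direct proof. We keep from~\cite{Pey,PS} the choice of the linear interpolation as the connecting curve. From~\cite{PS} we also keep the reduction to projections, the Fourier computation, and the idea of bounding the projected density below away from the ends of its support.

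The closest precedent in method is due to Jourdain~\cite[Proposition 1.4 and Lemma 2.1]{Jou}. He writes $W^2$ as a double integral of distribution functions, and deduces $W^2\leq4\int(F-G)^2/f$ when $\mu$ has a positive density $f$. He also notes that no converse holds without further assumptions. We have not seen elsewhere the trapezoid argument by which Lemma~\ref{lem:lower} obtains a converse.

The unweighted $L^2$ distance between projected distribution functions is known as the sliced Cram\'er or energy distance; see Leeb~\cite{Leeb} and the references there. Global comparisons of $SW$ with $W$ are a different question, for which we refer to~\cite{NWS,Zig}.

\section{Two estimates for the Wasserstein distance on the line}\label{sec:line}

In this section $\mu,\nu\in\Pt(\R)$ have distribution functions $F,G$, and $H=F-G$. For $0<u<1$ let
\[
X(u)=\inf\{r:F(r)\geq u\},\qquad Y(u)=\inf\{r:G(r)\geq u\}.
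\]
These nondecreasing functions push Lebesgue measure on $(0,1)$ forward to $\mu$ and $\nu$, and
\begin{equation}\label{eq:inverse}
X(u)\leq r\iff u\leq F(r),\qquad r<Y(u)\iff G(r)<u .
\end{equation}
The only result on optimal transport that we need is the quantile formula~\cite[Proposition 2.17]{San}
\begin{equation}\label{eq:quantile}
W^2(\mu,\nu)=\int_0^1|X(u)-Y(u)|^2\,du .
\end{equation}
We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.

\begin{lemma}[Upper bound]\label{lem:upper}
If $\rho\geq0$ is a Borel function and $\mu,\nu\geq\rho\,\Leb^1$, then
\[
W^2(\mu,\nu)\leq\int_\R\frac{H^2}{\rho}\,dr .
\]
\end{lemma}

\begin{proof}
Let $I_u=[\min\{X(u),Y(u)\},\max\{X(u),Y(u)\})$. Suppose that $X(u)<Y(u)$ and $r\in I_u$. By~\eqref{eq:inverse} we have $H(r)>0$ and $G(Y(u)-)\leq u\leq F(X(u))$. Hence
\[
H(r)=(F(r)-u)+(u-G(r))\geq\mu\big((X(u),r]\big)+\nu\big((r,Y(u))\big)\geq\int_{I_u}\rho .
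\]
Thus $\int_{I_u}\rho/|H|\leq1$, and by symmetry this holds for every $u$. The Cauchy--Schwarz inequality on $I_u$ now gives
\[
|X(u)-Y(u)|^2\leq\int_{I_u}\frac{|H|}{\rho}\,dr .
\]
Integrate in $u$. By~\eqref{eq:inverse} the set $\{u:r\in I_u\}$ has measure $|H(r)|$, so the claim follows from~\eqref{eq:quantile} and Tonelli's theorem.
\end{proof}

For the opposite inequality we count pairs of quantile levels instead of single levels.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $V\geq0$ be a convex function on an open interval $J$. Suppose that $\mu,\nu$ have densities $f,g$ which vanish outside $J$ and satisfy $fV\leq1$ and $gV\leq1$ a.e.\ in $J$. Then
\[
\int_J H^2\,V\,dr\leq W^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:inverse}, the pairs $u<v$ with $X(v)\leq r<Y(u)$ form the triangle $G(r)<u<v\leq F(r)$, of area $\frac12H_+(r)^2$. Let $T=\{(u,v)\in(0,1)^2:u<v,\ X(v)<Y(u)\}$. Tonelli's theorem and the trapezoid inequality $2\int_x^yV\leq(y-x)(V(x)+V(y))$ give
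\begin{equation}\label{eq:trapezoid}
\begin{split}
\int_JH_+^2\,V\,dr&=2\iint_T\int_{X(v)}^{Y(u)}V(r)\,dr\,du\,dv\\
&\leq\iint_T\big(Y(u)-X(v)\big)\big[V(X(v))+V(Y(u))\big]\,du\,dv .
\end{split}
\end{equation}
On $T$ we have $X(u)\leq X(v)<Y(u)\leq Y(v)$. Since $X$ has law $f\Leb^1$, for fixed $u$ the integral in $v$ of the term containing $V(X(v))$ is at most
\[
\int_{\{X(u)\leq s\leq Y(u)\}}(Y(u)-s)\,V(s)f(s)\,ds\leq\tfrac12\big(Y(u)-X(u)\big)_+^2 .
\]
Likewise, for fixed $v$ the integral in $u$ of the other term is at most
\[
\int_{\{X(v)\leq s\leq Y(v)\}}(s-X(v))\,V(s)g(s)\,ds\leq\tfrac12\big(Y(v)-X(v)\big)_+^2 .
\]
So~\eqref{eq:trapezoid} yields $\int_JH_+^2V\leq\int_0^1(Y-X)_+^2$. Exchange $\mu$ and $\nu$, add the two inequalities, and use~\eqref{eq:quantile}.
\end{proof}

\section{Comparison with the negative Sobolev norm}\label{sec:sobolev}

We can now state and prove the main theorem.

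\begin{theorem}[Park and Slep\v{c}ev, Theorem 5.2 of~\cite{PS}]\label{thm:main}
Suppose that $\mu,\nu,\lambda\in\Pt(\R^d)$ and $0<a\leq b<\infty$ satisfy
\begin{equation}\label{eq:hyp}
a\hat\lambda^\theta\leq\hat\mu^\theta\leq b\hat\lambda^\theta,\qquad\hat\nu^\theta\leq b\hat\lambda^\theta\qquad\text{for a.e. }\theta\in\Sd .
\end{equation}
\begin{enumerate}
\item[(i)] For log-concave $\lambda$,
\begin{equation}\label{eq:length}
\ell_{SW}(\mu,\nu)\leq2\sqrt{b/a}\;SW(\mu,\nu).
\end{equation}
\item[(ii)] Assume that $\lambda\ll\Leb^d$ and that the essential supremum $C_\lambda$ of $\frac{d\hat\lambda^\theta}{d\Leb^1}(r)$ over $(\theta,r)$ is finite. Then
\begin{equation}\label{eq:below}
(bC_\lambda)^{-1/2}\,\|\mu-\nu\|_{\Hn}\leq SW(\mu,\nu).
\end{equation}
Assume in addition that $\lambda=\lambda_\Omega$ with $\Omega$ bounded, open, and connected, and that $\mu=\nu$ outside a set $\tilde\Omega\subset\subset\Omega$. Then
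\begin{equation}\label{eq:above}
SW(\mu,\nu)\leq\ell_{SW}(\mu,\nu)\leq\frac{C}{\sqrt a}\,\|\mu-\nu\|_{\Hn},
\end{equation}
where $C$ depends only on $d$, $\Omega$, and $\dist(\tilde\Omega,\partial\Omega)$.
\end{enumerate}
If the set $\Omega$ in \textup{(ii)} is convex, then \eqref{eq:length}, \eqref{eq:below}, and \eqref{eq:above} all hold.
\end{theorem}

\begin{remark}
In~\cite{PS} the last hypothesis of (ii) is written as $\mu=\nu$ on $\Omega\setminus\tilde\Omega$, the measures being regarded as measures on $\Omega$. Our wording is the condition described in the introduction of~\cite{PS} and used in the proof there. Remark~\ref{rmk:outside} shows that the hypothesis has to be understood in this way.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda$ is a Dirac mass, then~\eqref{eq:hyp} forces $\mu=\nu=\lambda$. Otherwise $\hat\lambda^\theta$ is a Dirac mass only for $\theta$ in a proper subspace. So in both (i) and (ii) the measure $\hat\lambda^\theta$ has a density $w_\theta$ for a.e.\ $\theta$, which we take jointly measurable in $(\theta,r)$. Let $H_\theta$ be the difference of the distribution functions of $\hat\mu^\theta$ and $\hat\nu^\theta$, and set
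\[
N^2=\fint_{\Sd}\int_\R\frac{H_\theta^2}{w_\theta}\,dr\,d\theta .
\]

\medskip
\noindent\emph{Step 1$^\circ$.} We first show that
\begin{equation}\label{eq:N}
\ell_{SW}(\mu,\nu)\leq2N/\sqrt a .
\end{equation}
Assume $N<\infty$ and let $\mu_t=t\mu+(1-t)\nu$. For $0<s<t\leq1$, both $\hat\mu_s^\theta$ and $\hat\mu_t^\theta$ dominate $as\,w_\theta\Leb^1$, and their distribution functions differ by $(t-s)H_\theta$. Lemma~\ref{lem:upper} gives $SW(\mu_s,\mu_t)\leq(t-s)N/\sqrt{as}$. Summing over partitions of $[s,t]$ with mesh tending to zero, we get
\[
SW(\mu_s,\mu_t)\leq\int_s^t\frac{N}{\sqrt{a\tau}}\,d\tau .
\]
This extends to $s=0$, because leaving the mass $(1-s)\hat\nu^\theta$ in place shows that $SW^2(\mu_0,\mu_s)\leq s\,SW^2(\mu,\nu)$. Hence $(\mu_t)_{t\in[0,1]}$ is absolutely continuous and has length at most $2N/\sqrt a$.

\medskip
\noindent\emph{Step 2$^\circ$.} If $\lambda$ is log-concave, then $V=1/(bw_\theta)=b^{-1}e^{-\log w_\theta}$ is convex on the interior of the support of $\hat\lambda^\theta$. By~\eqref{eq:hyp}, Lemma~\ref{lem:lower} applies to $\hat\mu^\theta,\hat\nu^\theta$ with this $V$. Averaging in $\theta$ gives $N^2\leq b\,SW^2(\mu,\nu)$, and~\eqref{eq:length} follows from~\eqref{eq:N}.

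\medskip
\noindent\emph{Step 3$^\circ$.} The function $H_\theta$ is bounded and integrable, with distributional derivative $\hat\mu^\theta-\hat\nu^\theta$. Therefore $i\zeta\,\F_1H_\theta(\zeta)=(2\pi)^{(d-1)/2}\F_d(\mu-\nu)(\zeta\theta)$. By Plancherel's theorem and polar coordinates,
\begin{equation}\label{eq:plancherel}
\fint_{\Sd}\int_\R H_\theta^2\,dr\,d\theta=c_d\,\|\mu-\nu\|_{\Hn}^2,\qquad c_d=\frac{2(2\pi)^{d-1}}{|\Sd|}.
\end{equation}
In case (ii), Lemma~\ref{lem:lower} applies with $J=\R$ and the constant $V=1/(bC_\lambda)$. Thus
\begin{equation}\label{eq:sharper}
c_d\,\|\mu-\nu\|_{\Hn}^2\leq bC_\lambda\,SW^2(\mu,\nu).
\end{equation}
Since $|\Sd|\leq2\pi^{d-1}$, we have $c_d\geq2^{d-1}$, and~\eqref{eq:below} follows.

\medskip
\noindent\emph{Step 4$^\circ$.} It remains to prove~\eqref{eq:above}. Let $\alpha=\dist(\tilde\Omega,\partial\Omega)$. Choose a finite subset of $\Omega$ that comes within distance $\alpha$ of every point of $\Omega$, and join its points by paths in $\Omega$. This produces a compact connected set $K\subset\Omega$ depending only on $\Omega$ and $\alpha$. Let $\eta=\dist(K,\partial\Omega)>0$.

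The interval $K^\theta$ contains every point of the interval $\Omega^\theta$ at distance at least $\alpha$ from its endpoints. In particular it contains $\tilde\Omega^\theta$, so $H_\theta=0$ outside $K^\theta$. For $r\in K^\theta$ the hyperplane $\{x\cdot\theta=r\}$ meets $K$, so its intersection with $\Omega$ contains a $(d-1)$-dimensional ball of radius $\eta$. Writing $\omega_{d-1}$ for the volume of the unit ball of $\R^{d-1}$, we obtain
\[
w_\theta\geq\kappa:=\omega_{d-1}\eta^{d-1}/|\Omega|\qquad\text{a.e. on }K^\theta .
\]
By~\eqref{eq:plancherel}, $N^2\leq(c_d/\kappa)\|\mu-\nu\|_{\Hn}^2$. Now~\eqref{eq:N} gives~\eqref{eq:above} with $C=2\sqrt{c_d/\kappa}$.

Finally, if $\Omega$ is convex then $\lambda_\Omega$ is log-concave, so (i) applies as well.
\end{proof}

\begin{remark}
The proof gives slightly more than the statement. Inequality~\eqref{eq:sharper} improves~\eqref{eq:below} by the factor $\sqrt{c_d}$, which comes from the normalization of the measure on the sphere. In (i) it suffices that, for a.e.\ $\theta$, the density $w_\theta$ is carried by an interval on which $1/w_\theta$ is convex. This allows heavy tails, for instance densities of $\lambda$ proportional to $(1+|x|^2)^{-(d+k)/2}$ with $k>2$.
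\end{remark}

\begin{remark}[The measures must also agree outside $\Omega$]\label{rmk:outside}
This example is not needed for the proof. Condition~\eqref{eq:hyp} alone does not confine $\mu,\nu$ to $\Omega$, and~\eqref{eq:above} can fail if they differ on its complement. Let
\[
S=\{x\in\R^2:|x|\leq\tfrac12,\ \tfrac12x_1\leq x_2\leq2x_1\},\qquad\Omega=(0,1)^2\setminus S .
\]
Let $\sigma,\sigma'$ be uniform on closed discs in $S\setminus\{0\}$ with centers $z\neq z'$, and let $\sigma_\varepsilon,\sigma'_\varepsilon$ be their images under $x\mapsto\varepsilon x$, where $0<\varepsilon\leq\frac12$. The measures
\[
\mu=(1-\varepsilon^2)\lambda_\Omega+\varepsilon^2\sigma_\varepsilon,\qquad\nu=(1-\varepsilon^2)\lambda_\Omega+\varepsilon^2\sigma'_\varepsilon
\]
agree on all of $\Omega$. Since $\Omega$ has the same projections as the square, the lower bound on $w_\theta$ in Step~4$^\circ$ shows that~\eqref{eq:hyp} holds with $a=\frac12$ and some finite $b=b(\varepsilon)$.

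If $\theta_1,\theta_2\geq\frac12$, the projected distribution functions agree on $[\varepsilon,\infty)$, and their value at $\varepsilon$ is some $m=O(\varepsilon^2)$. The quantile functions then agree on $(m,1)$, so
\[
\varepsilon^3|\theta\cdot(z-z')|=\Big|\int_0^m(X-Y)\,du\Big|\leq\sqrt m\;W(\hat\mu^\theta,\hat\nu^\theta).
\]
Hence $SW(\mu,\nu)\geq c\,\varepsilon^2$ with $c>0$ independent of $\varepsilon$. By scaling, $\|\mu-\nu\|_{\dot H^{-3/2}}=\varepsilon^{5/2}\|\sigma-\sigma'\|_{\dot H^{-3/2}}$, so no constant $C$ works as $\varepsilon\to0$.
\end{remark}

\section{Comparison with the Wasserstein distance near discrete measures}\label{sec:discrete}

We close with the second comparison theorem of~\cite{PS}. As in the original proof, we discard the directions in which a point projects closer to a wrong atom than to its own. The new observation is that, for each wrong atom, these are exactly the directions whose orthogonal hyperplane separates two nearly parallel vectors. Their contribution is then a planar computation, familiar from the work of Goemans and Williamson~\cite{GW}.

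\begin{theorem}[Theorem 5.5 of~\cite{PS}, with $C=1$]
Let $\mu=\sum_{i=1}^nm_i\delta_{y_i}$ be a probability measure with $n\geq2$ distinct atoms, and let $l=\min_{i\neq j}|y_i-y_j|$. If $\nu\in\Pt(\R^d)$ and $h:=W_\infty(\mu,\nu)<l/(4n)$, then
\[
SW^2(\mu,\nu)\leq\ell_{SW}^2(\mu,\nu)\leq\frac1dW^2(\mu,\nu)\leq\Big(1+\frac{4nh}{l}\Big)SW^2(\mu,\nu).
\]
\end{theorem}

\begin{proof}
Recall that $\fint_{\Sd}|\theta\cdot v|^2\,d\theta=|v|^2/d$. So the image $\mu_t$ of an optimal coupling under $(x,y)\mapsto(1-t)x+ty$ satisfies $SW(\mu_s,\mu_t)\leq|t-s|\,W(\mu,\nu)/\sqrt d$. This proves the middle inequality, and only the last one remains.

Fix $i$ and a point $x=y_i+v$ with $|v|\leq h$. For $j\neq i$ put $e=y_i-y_j$ and
\[
A_j=\{\theta:|\theta\cdot(x-y_j)|<|\theta\cdot v|\}=\{\theta:(\theta\cdot e)(\theta\cdot(e+2v))<0\}.
\]
The angle $\phi$ between $e$ and $e+2v$ is acute and $\sin\phi\leq2h/l$, so $\phi\leq\pi h/l$. Let $P$ be the orthogonal projection onto a plane containing $e$ and $v$. For uniform $\theta$, the direction of $P\theta$ is uniform and independent of $|P\theta|$, and $A_j$ corresponds to two arcs of directions of length $\phi$ each. Therefore
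\[
\fint_{\Sd}\mathbf 1_{A_j}|\theta\cdot v|^2\,d\theta\leq|v|^2\,\frac{\phi}{\pi}\fint_{\Sd}|P\theta|^2\,d\theta\leq\frac{2h}{l}\,\frac{|v|^2}{d}.
\]
Outside $\bigcup_{j\neq i}A_j$ we have $\min_j|\theta\cdot(x-y_j)|=|\theta\cdot v|$. With $\varepsilon=2nh/l<\frac12$, it follows that
\[
\fint_{\Sd}\min_j|\theta\cdot(x-y_j)|^2\,d\theta\geq(1-\varepsilon)\frac{|x-y_i|^2}{d}.
\]
Integrate this against a coupling of $\nu$ and $\mu$ that moves no point farther than $h$. The right side becomes at least $(1-\varepsilon)W^2(\mu,\nu)/d$. The left side becomes at most $SW^2(\mu,\nu)$, because any coupling of $\hat\nu^\theta$ and $\hat\mu^\theta$ sends all mass to the points $\theta\cdot y_j$. We conclude using $(1-\varepsilon)^{-1}\leq1+2\varepsilon$.
\end{proof}

\end{document}
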